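\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{growth}}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rank}{rank}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}

\title[Ext and Asymptotic Multiplicity]{Ext and Asymptotic Multiplicity without the Intersection Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

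\begin{abstract}
Let $A$ be a $d$-dimensional local ring of characteristic $p$ and $M$ an $r$-dimensional module of finite projective dimension. Beder proved that, for a suitable system of parameters $\ux$ of $M$, the asymptotic multiplicity $\chi_\infty(M,A/\ux)$ is positive exactly when $\Ext^{d-r}(M,A)$ has dimension $r$. We give a short, elementary proof. It does not use the Intersection Theorem, on which Beder's proof depends. Instead we compute a single Tor module in two ways.
\end{abstract}

\maketitle

\section{Introduction}

For modules $M$ and $N$ over a local ring $A$, with $\pd M<\infty$ and $M\otimes N$ of finite length, Serre's intersection multiplicity \cite{serre} is
\[ \chi(M,N)=\sum_i(-1)^i\,l(\Tor_i(M,N)). \]
Over a singular ring it can be negative \cite{dhm}. In characteristic $p$, Dutta \cite{dutta} used the Frobenius functor $F$ to define the asymptotic version
\[ \chi_\infty(M,N)=\lim_{n\to\infty}\frac{\chi(F^n(M),N)}{p^{n(\dim A-\dim M)}}. \]
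Beder \cite[Theorem 2.6]{beder} characterized its positivity when $N$ is the quotient of $A$ by a suitably chosen system of parameters for $M$. This paper gives a simpler proof of his theorem.

\begin{thmA}[Beder]
Let $A$ be a local ring of characteristic $p$ and dimension $d$, and let $M\neq0$ be a module of dimension $r$ with $\pd M<\infty$. Then $M$ has a system of parameters $\ux=x_1,\ldots,x_r$ that extends to one for $A$, for which $\chi_\infty(M,A/\ux)$ exists and
\[ \chi_\infty(M,A/\ux)>0\quad\Longleftrightarrow\quad\dim\Ext^{d-r}(M,A)=r. \]
\end{thmA}

As in \cite{beder}, the sequence is chosen first and the equivalence is asserted for that sequence. We do not assume that $A$ is complete, and we allow $r=d$.

Beder's proof is the only earlier one we know. It compares both conditions with a third, that some prime $\p\in\Supp M$ with $\dim A/\p=r$ has height $d-r$. To pass from heights to Ext, it needs the rings $A_\p$ to be Cohen--Macaulay, which it deduces from the Intersection Theorem of Peskine and Szpiro \cite{ps}. To pass from heights to $\chi_\infty$, it uses Seibert's results on limits \cite{seibert} and the two spectral sequences of a double complex.

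We measure the growth of $l(F^n(M_\p))$ by the projective dimension of $M_\p$, which Ext detects directly, instead of by the height of $\p$. The estimate required for this, Lemma \ref{length}, follows from an embedding of $F^n(M_\p)$ in a fixed number of copies of a quotient of $A_\p$ by a regular sequence. This removes the Intersection Theorem from the proof. A short exact sequence replaces the spectral sequences. The argument gives the order of growth of $\chi(F^n(M),A/\ux)$ even when $\chi_\infty$ vanishes:

\begin{thmB}
With $A$ and $M$ as above, let $\ux$ be a filter-regular sequence that is a system of parameters for $M$, and put $\tau=\max\{i:\dim\Ext^i(M,A)=r\}$. Then $\tau\le d-r$, and $\chi(F^n(M),A/\ux)/p^{n\tau}$ lies between two positive constants.
\end{thmB}

Several ideas are taken from earlier work. The choice of $\ux$, the reduction of $\chi$ to a Samuel multiplicity, and the use of the associativity formula are Beder's, and Theorem \ref{growth} could also be extracted from his proof. Obtaining intersection theorems from Frobenius goes back to Peskine and Szpiro \cite{ps}, and doing so by comparing growth rates of lengths is familiar from the work of Roberts (see \cite{roberts}). The statement of Lemma \ref{length} is thus known; what we offer is its direct proof. The existence of the limit (Lemma \ref{limit}) is also known. We include the standard argument, in the manner of Monsky \cite{monsky}, Dutta \cite{dutta} and Seibert \cite{seibert}, so that no asymptotic result about Frobenius has to be quoted.

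Section \ref{lengths_sec} contains the two lemmas, and Section \ref{ext_sec} proves the theorems.

\subsection{Notation}

Local rings are Noetherian of prime characteristic $p$, and modules are finitely generated. The maximal ideal of $A$ is $\m$. Throughout, $q=p^n$. We write $u_n\asymp v_n$ if $u_n/v_n$ lies between two positive constants for all $n\ge0$.

The functor $F^n$ is base change along the $n$th power of the Frobenius map $f$. It is right exact, commutes with localization, and preserves supports. If $y$ kills $M$, then $y^q$ kills $F^n(M)$. For a sequence $\uy=y_1,\ldots,y_t$ we put $\uy^q=y_1^q,\ldots,y_t^q$. We write $K(\ux)$ for the Koszul complex, and $\chi(X)=\sum(-1)^i\,l(H_i(X))$ for a bounded complex $X$ with homology of finite length.

A sequence $x_1,\ldots,x_r$ in $\m$ is \emph{filter-regular} if no $x_i$ lies in a nonmaximal associated prime of $A/(x_1,\ldots,x_{i-1})$.

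Besides basic dimension theory, the Auslander--Buchsbaum formula and Cohen's structure theorem, we use two classical facts. The first is already needed to define $\chi_\infty$.

\begin{enumerate}
\item[(F)] If $L$ is a finite free resolution of $M$, then $F^n(L)$ is a free resolution of $F^n(M)$ \cite[Chapter I, Th\'eor\`eme 1.7]{ps}.
\item[(M)] If $x_1,\ldots,x_r$ is a system of parameters for $N$, then
\[ \chi(N\otimes K(\ux))=\sum_{\p}e(\ux;A/\p)\,l(N_\p), \]
where $\p$ runs over the primes of $\Supp N$ with $\dim A/\p=r$, and each multiplicity $e(\ux;A/\p)$ is a positive integer \cite[Chapter IV, Theorem 1]{serre}, \cite[Theorem 14.7]{mats}.
\end{enumerate}

\section{Lengths and Asymptotic Limits}\label{lengths_sec}

We begin with the main estimate.

\begin{lemma}\label{length}
Let $(B,\n)$ be a local ring, and let $N\ne0$ be a $B$-module of finite length with $t=\pd N<\infty$. Then $l(F^n(N))\asymp q^t$.
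\end{lemma}

\begin{proof}
By Auslander--Buchsbaum, $t=\depth B$. Since $\ann N$ is $\n$-primary, it contains a regular sequence $\uy=y_1,\ldots,y_t$. Let $B^\beta$ be the last term of a minimal free resolution of $N$. We have
\[ F^n(N)\;\cong\;\Tor_t^B(F^n(N),B/\uy^q)\;\subseteq\;(B/\uy^q)^\beta. \]
The isomorphism comes from resolving $B/\uy^q$ by the Koszul complex, since $\uy^q$ kills $F^n(N)$. The inclusion comes from resolving $F^n(N)$, which by (F) has a free resolution ending with $B^\beta$ in degree $t$.

Let $\Gamma$ be the left exact functor that takes a module to its largest submodule of finite length. As $\uy$ is regular, $B/\uy^q$ has a filtration with $q^t$ factors, each isomorphic to $B/\uy$. Therefore
\[ l(F^n(N))\;\le\;\beta\,l(\Gamma(B/\uy^q))\;\le\;\beta\,l(\Gamma(B/\uy))\,q^t. \]

For the lower bound, $N$ maps onto $B/\n$, so $F^n(N)$ maps onto $F^n(B/\n)$ and hence onto $B/\n^q$. The Hilbert--Samuel polynomial of $B$ has degree $\dim B\geq t$, so there is a constant $a>0$ with
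\[ l(F^n(N))\;\ge\;a\,q^{\dim B}\;\geq\;a\,q^t.\qedhere \]
\end{proof}

\begin{remark}
The last two displays force $\dim B=\depth B$. This is the consequence of the Intersection Theorem used in \cite{beder}. We do not need it below.
\end{remark}

The next lemma serves only to show that the limit defining $\chi_\infty$ exists.

\begin{lemma}\label{limit}
Suppose that $\pd M<\infty$, $l(M\otimes N)<\infty$ and $\dim N\le s$, where $s\geq0$. Then $\chi(F^n(M),N)/q^s$ converges.
\end{lemma}

\begin{proof}
Write $\widehat A=k[[T_1,\ldots,T_m]]/I$ with $k$ a field. The flat extension $A\to\bar k[[T_1,\ldots,T_m]]/(I)$ preserves lengths and dimensions, and commutes with $F^n$ and Tor. So we may assume that $A$ is complete with perfect residue field. Then $f$ is finite, and restriction of scalars $f_*$ preserves lengths.

Put $a_n(N)=\chi(F^n(M),N)$. This is additive in $N$. If $L$ is a finite free resolution of $M$, then $f_*(F^{n+1}(L)\otimes N)=F^n(L)\otimes f_*N$, so $a_{n+1}(N)=a_n(f_*N)$.

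We induct on $s$. Modules of dimension less than $s$ have $a_n=O(q^{s-1})$, by induction if $s>0$ and trivially if $s=0$. By additivity we may thus take $N=A/P$, with $P$ prime and $\dim A/P=s$. This domain is finite over a power series ring in $s$ variables over a perfect field, so $f_*N$ is an $A/P$-module of rank $p^s$. A prime filtration of $f_*N$ then has $p^s$ factors equal to $N$, and its other factors have smaller dimension. Hence
\[ a_{n+1}(N)=p^s a_n(N)+O(q^{s-1}). \]
Consecutive terms of the sequence $a_n(N)/p^{ns}$ therefore differ by $O(p^{-n})$, and the sequence converges.
\end{proof}

\section{Ext and Positivity}\label{ext_sec}

In this section $A$ is a local ring of dimension $d$, and $M\ne0$ is a module of dimension $r$ with $\pd M<\infty$.

\begin{thm}\label{growth}
Let $\ux$ be a filter-regular sequence that is a system of parameters for $M$, and put $\tau=\max\{i:\dim\Ext^i(M,A)=r\}$. Then $\tau\le d-r$ and
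\[ \chi(F^n(M),A/\ux)\asymp q^\tau. \]
\end{thm}

\begin{proof}
Let $\mathcal P$ be the finite, nonempty set of primes $\p\in\Supp M$ with $\dim A/\p=r$. For $\p\in\mathcal P$, the module $M_\p$ has finite length and $\pd M_\p=\depth A_\p\le d-r$. The module $\Ext^i(M,A)$ has dimension $r$ exactly when it is nonzero at some $\p\in\mathcal P$, and $\pd M_\p$ is the largest $i$ with $\Ext^i(M,A)_\p\ne0$. So $\tau$ is well defined, and
\begin{equation}\label{tau}
\tau=\max_{\p\in\mathcal P}\,\pd M_\p\le d-r.
\end{equation}

Let $L$ be a finite free resolution of $M$, and put $\rho=\sum(-1)^i\rank L_i$. If $X$ is a bounded complex with homology of finite length, then $F^n(L)\otimes X$ is filtered by the complexes $F^n(L_i)\otimes X$, shifted by $i$. Thus
\begin{equation}\label{rank}
\chi(F^n(L)\otimes X)=\rho\,\chi(X).
\end{equation}
For any prime $P$ with $\dim A/P=d$, the ring $A_P$ is Artinian, so $M_P$ is free, of rank $\rho$. It follows that $\rho>0$ if $r=d$, and $\rho=0$ if $r<d$.

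If $r=d$, then $\tau=0$. Also $\rho>0$ gives $\Supp M=\operatorname{Spec}A$, so $A/\ux$ has finite length. By \eqref{rank}, $\chi(F^n(M),A/\ux)$ is the positive constant $\rho\,l(A/\ux)$, as required.

Suppose that $r<d$, and define a complex $X$ by the exact sequence
\[ 0\to X\to K(\ux)\to A/\ux\to0. \]
After localizing at a nonmaximal prime, $\ux$ either generates the unit ideal or is a regular sequence. In both cases $X$ becomes exact, so its homology has finite length. Now tensor the sequence with $F^n(L)$. The first term has Euler characteristic zero by \eqref{rank}, so (F) and (M) give
\[ \chi(F^n(M),A/\ux)=\chi(F^n(M)\otimes K(\ux))=\sum_{\p\in\mathcal P}e(\ux;A/\p)\,l(F^n(M_\p)). \]
By Lemma \ref{length}, the term indexed by $\p$ is $\asymp q^{\pd M_\p}$. By \eqref{tau}, the sum is $\asymp q^\tau$.
\end{proof}

Beder's theorem follows.

\begin{thm}[Beder]\label{main}
The module $M$ has a system of parameters $\ux=x_1,\ldots,x_r$ that extends to one for $A$, for which $\chi_\infty(M,A/\ux)$ exists and
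\[ \chi_\infty(M,A/\ux)>0\quad\Longleftrightarrow\quad\dim\Ext^{d-r}(M,A)=r. \]
\end{thm}

\begin{proof}
For $i=1,\ldots,r$, choose $x_i\in\m$ outside the nonmaximal associated primes of $A/(x_1,\ldots,x_{i-1})$ and of $M/(x_1,\ldots,x_{i-1})M$. Each step lowers the dimensions of both quotients by one. So $\ux$ is filter-regular, is a system of parameters for $M$, and satisfies $\dim A/\ux=d-r$. In particular it extends to a system of parameters for $A$.

By Lemma \ref{limit}, $\chi(F^n(M),A/\ux)/q^{d-r}$ converges. By Theorem \ref{growth}, its limit is positive if $\tau=d-r$ and zero if $\tau<d-r$. Since $\tau\le d-r$, we have $\tau=d-r$ exactly when $\dim\Ext^{d-r}(M,A)=r$.
\end{proof}

We also recover Beder's application \cite[Theorem 3.8]{beder} to modules that satisfy the equality in the Grade Conjecture of Peskine and Szpiro. Ma \cite{ma} has recently shown that this equality can fail, so the hypothesis is not automatic.

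\begin{cor}
If $\grade M=d-r$, then $\chi_\infty(M,A/\ux)>0$ for the sequence $\ux$ of Theorem \ref{main}.
\end{cor}

\begin{proof}
Here $\Ext^i(M,A)=0$ for $i<d-r$, so $\tau=d-r$.
\end{proof}

\end{document}
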